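\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Bet}{Bet}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{clm}{Claim}[theorem]
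\newenvironment{clmproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{An idempotent generically stable type with trivial stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Idempotent Measure Conjecture predicts that an idempotent fim Keisler measure on a definable group concentrates on its stabilizer. It is known in NIP theories, in NSOP$_1$ theories, and for virtually solvable groups. We show that it is false in general, already for types. We expand the free group of countably infinite rank by a left-invariant betweenness relation so that the resulting theory has a non-algebraic generically stable idempotent type whose left and right stabilizers are trivial. We also observe that the version of the conjecture for automorphism groups fails for a type in the theory of dense meet-trees.
\end{abstract}

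\maketitle

\section{Introduction}

\subsection{Background}
The idempotent probability measures on a locally compact group are the Haar measures of its compact subgroups \cite{Pym}. Chernikov and Gannon \cite{CG} began the search for a model-theoretic counterpart, with Keisler measures in place of Borel measures and type-definable subgroups in place of compact ones. The expected answer concerns frequency interpretation measures (\emph{fim} measures). It is stated as \cite[Conjecture 1.3]{GHK}, and as a question in \cite[Problem 3.41]{CGK}. The case of types is \cite[Problem 2.15]{CGK}.

\begin{conj}[Idempotent Measure Conjecture]\label{conj}
A global fim measure $\mu$ on a definable group satisfies $\mu*\mu=\mu$ if and only if it is the unique translation-invariant measure concentrated on its right stabilizer.
\end{conj}

The conjecture was proved for stable theories in \cite{CG}, and for abelian groups and for types in rosy theories in \cite{CGK}. Recently, Hoffmann proved it for virtually solvable groups \cite{H1} and in NSOP$_1$ theories \cite{H2}, and Chernikov proved it in NIP theories \cite{Ch}.

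Gannon, Hoffmann and Krupi\'nski \cite{GHK} introduced a convolution product for arbitrary theories, in which the automorphism group of the monster model takes the place of the definable group. Their Conjecture (A) is the corresponding classification of idempotents. They show that it implies Conjecture \ref{conj}, and their main theorem on idempotents confirms it for stable theories. Hoffmann \cite[Theorem A.1]{H1} refuted Conjecture (A) in the theory of dense linear orders. That example has no bearing on Conjecture \ref{conj}, which holds in all NIP theories.

\subsection{The counterexample}
We settle Conjecture \ref{conj} in the negative.

\begin{theorem}\label{thm:main}
Let $\FF$ be the free group of countably infinite rank. There is a ternary relation $\Bet$ on $\FF$ such that the theory of $M:=(\FF,\cdot,{}^{-1},\Bet)$ has a non-algebraic global $1$-type $p$ with the following properties:
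\begin{enumerate}
\item $p$ is generically stable over $M$;
\item $p*p=p$ and $p^{-1}=p$;
\item the left and right stabilizers of $p$ are trivial.
\end{enumerate}
In particular, $\delta_p$ is an idempotent fim measure which gives measure $0$ to its stabilizer.
\end{theorem}

The idea is as follows. The group $\FF$ acts simply transitively on a dense tree, and $\Bet$ is the induced betweenness relation. Call $z_0,z_1,\dots$ a \emph{Schottky sequence} if its finite subsequences are parts of bases of $\FF$ and the elements $z_i^{\pm1}$ lie in pairwise distinct directions from $1$. The type $p$ is the common limit type of all infinite Schottky sequences. It is idempotent because $z_0z_1,z_2z_3,\dots$ is again a Schottky sequence. It is not translation-invariant because $z_0$ lies between $1$ and $z_0z_1$.

The difficulty is to find a tree for which such a limit type exists and is generically stable. The Cayley tree will not do, since there $z_0$ is adjacent to $1$ and $z_0z_1$ is not. Our tree carries no invariant length, and we do not eliminate quantifiers. Instead, we attach to each tuple a finite tower of subgroups of bounded rank and run a back-and-forth argument on these towers, in the manner of Hrushovski's predimension constructions. The rank bounds have two sources. One is Jaikin-Zapirain's theorem on closures of subgroups of free groups \cite{JZ}. The other is the index count of Gaboriau and Levitt \cite{GL}. We prove the versions that we need. In the pure group, the limit type of a basis is the generic type studied in \cite{Pi}, and its generic stability follows from Sela's theorem \cite{Se}. We do not use these two results.

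\subsection{Structure of text}
Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:free}, we bound the algebraic extensions of bounded rank in a free group. In Section \ref{sec:trees}, we bound the branch points of a free action on a tree and prove two extension results for such actions. In Section \ref{sec:model}, we build $M$ and carry out the back-and-forth argument. Section \ref{sec:type} contains the proof of Theorem \ref{thm:main} and the example in dense meet-trees.

\section{Preliminaries}\label{sec:prelim}

\subsection{Types}
We write $\FC$ for a monster model. A global $M$-invariant type $p$ is \emph{generically stable} over $M$ if $\tp(a_i/\FC)$ converges to $p$ for every Morley sequence $(a_i)_{i<\omega}$ in $p$ over $M$. This is equivalent to $\delta_p$ being fim over $M$ \cite[Proposition 3.2]{CoG}. For invariant types on a definable group, $p*q:=\tp(ab/\FC)$ where $(a,b)\models p\otimes q$.

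\subsection{Free groups}
Let $A\le C$ be finitely generated subgroups of a free group. Then $C$ is \emph{algebraic} over $A$ if no proper free factor of $C$ contains $A$. For the following, see \cite{MVW}.

\begin{fact}\label{fact:alg}
All groups below are subgroups of a free group, and $A$, $C$, $F$ are finitely generated.
\begin{enumerate}
\item If $H$ is a free factor of $K$ and $C\le K$, then $H\cap C$ is a free factor of $C$. Hence, if $C$ is algebraic over $A\le H$, then $C\le H$.
\item If $C$ is algebraic over $A$, then $\langle C,F\rangle$ is algebraic over $\langle A,F\rangle$.
\item If $A\le C$, then some free factor of $C$ is algebraic over $A$.
\item (Takahasi) $A$ has only finitely many algebraic extensions.
\item If $A\le P$ and $C\le P*F$ is algebraic over $A*F$, then $C=C_0*F$ with $C_0$ algebraic over $A$.
\end{enumerate}
\end{fact}

Item (5) holds with $C_0=C\cap P$, because $(C\cap P)*F$ is a free factor of $C$ by the Kurosh subgroup theorem.

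\subsection{Trees}
By a \emph{tree} we mean a median pretree \cite{Bow}. This is a set with a ternary betweenness relation in which any three points have a median and every finite subset embeds in a finite simplicial tree. Segments are written $[x,y]$ and $(x,y)$. The \emph{directions} at $x$ are the classes of the equivalence relation $x\notin[y,z]$ on the points other than $x$, and $x$ is their \emph{root}. We often use the following observation:
\begin{equation}\label{eq:disj}
\begin{gathered}
\text{two distinct directions are disjoint}\\
\text{if neither contains the root of the other.}
\end{gathered}
\end{equation}
For $x\ne y$, the \emph{tube} $U(x,y)$ is the intersection of the direction at $x$ containing $y$ with the direction at $y$ containing $x$. Any family of automorphisms with pairwise disjoint supports has a product, which is again an automorphism.

A tree is \emph{full} if it is countably infinite, $(x,y)\neq\emptyset$ for all $x\ne y$, and every point has infinitely many directions. The next fact is proved by Cantor's back-and-forth argument.

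\begin{fact}\label{fact:full}
Every isomorphism between finite median-closed subsets of full trees extends to an isomorphism of the trees. Hence embeddings between full trees are elementary, any two directions are isomorphic over their roots, and any two tubes are isomorphic over their ends. Likewise, up to isomorphism there is just one countable dense meet-tree with no least element and with infinitely many open cones above each point.
\end{fact}

\section{Bounded closures in free groups}\label{sec:free}

In this section, $\FF$ is a free group of countable rank with a basis $\Sigma$ and a bi-invariant total order. The goal is Proposition \ref{prop:bounded}.

\subsection{Flats}
Let $\DD$ be the Malcev--Neumann division ring of formal sums $\sum_{g\in\FF} d_g g$ with rational coefficients and well-ordered support. The Fox derivative $\partial\colon\FF\to\DD^{(\Sigma)}$ sends each $s\in\Sigma$ to the corresponding basis vector and satisfies $\partial(gh)=\partial g+g\,\partial h$. For every left subspace $W$, the set $L_W:=\{g:\partial g\in W\}$ is a subgroup.

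\begin{lemma}\label{lem:val}
Let $L=L_W$. There is a map $\nu$ from the nonzero finitely supported functions $f\colon L\backslash\FF\to\QQ$ of sum zero to $\FF$ such that, with $\nu(0):=\infty$,
\[
\nu(qf)=\nu(f),\qquad \nu(f+f')\ge\min\{\nu(f),\nu(f')\},\qquad \nu(f\cdot g)=g^{-1}\nu(f)
\]
for $q\in\QQ^\times$ and $g\in\FF$. Here $f\cdot g$ is the pushforward of $f$ under right multiplication by $g$. On the functions supported in a given finite set, $\nu$ takes finitely many values.
\end{lemma}

\begin{proof}
The map $\beta(Lg):=\partial(g^{-1})+W$ is a well-defined injection into $\DD^{(\Sigma)}/W$, and
$\beta(ug)-\beta(u'g)=g^{-1}(\beta(u)-\beta(u'))$.
Choose a basis of the quotient, and let $v$ assign to a nonzero vector the least element of the supports of its coordinates; put $v(0):=\infty$. For $\gamma\in\FF$, the condition $v(\beta(u)-\beta(u'))>\gamma$ is an equivalence relation on $L\backslash\FF$. Let $\nu(f)$ be the least $\gamma$ such that $f$ has nonzero sum on some class. As $\gamma$ increases, the induced partition of the support of $f$ passes from trivial to discrete. It changes only at the values $v(\beta(u)-\beta(u'))$ with $u,u'$ in the support. So $\nu(f)$ exists and is one of these values. The listed properties are immediate.
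\end{proof}

The next result is due to Jaikin-Zapirain \cite{JZ}, who states it in terms of $L^2$-closures. We give a short proof by leading terms, a method used by Mineyev \cite{Mi} for the Hanna Neumann conjecture.

\begin{proposition}\label{prop:JZ}
If $W$ is spanned by $\partial S$ for a finite set $S\subseteq\FF$, then $\rk L_W=\dim W$.
\end{proposition}

\begin{proof}
Put $L:=L_W$. The derivatives of any generating set of $L$ span $W$, so $\rk L\ge\dim W$. Let $\Gamma$ be a finite connected subgraph of the Schreier graph on $L\backslash\FF$ containing the vertex $L$. Let $g_1,\dots,g_k$ be the basis of $\pi_1(\Gamma)$ given by a spanning tree. It suffices to show that the $\partial g_j$ are linearly independent. Suppose that $\sum_j d_j\,\partial g_j=0$ with some $d_j\ne0$.

For an edge $e$, write $o(e)$, $t(e)$ and $s_e$ for its origin, terminus and label. Each passage of the loop $g_j$ through $e$ contributes $\pm h$ to the $s_e$-coordinate of $\partial g_j$, where $h$ is the prefix of $g_j$ ending at $o(e)$. Let $c(e)\in\DD$ be the sum of the terms $\pm d_jh$ over all such passages and all $j$. Looking at the edges outside the spanning tree, we see that $c\ne0$. By assumption, $\sum_{s_e=s}c(e)=0$ for each $s\in\Sigma$. In the free $\DD$-module on the vertices, telescoping gives
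\[
\sum_e c(e)\big(s_e[t(e)]-[o(e)]\big)=\sum_j d_j(g_j-1)[L].
\]
The coefficients on the left add up to $0$, so both sides vanish.

Write $c(e)=\sum_g c_g(e)g$, and put $f_{g,s}:=\sum_{s_e=s}c_g(e)[o(e)]$. Each $f_{g,s}$ has sum zero, and for every $g\in\FF$ we have
\begin{equation}\label{eq:cycle}
\sum_{s}\big(f_{gs^{-1},s}\cdot s-f_{g,s}\big)=0.
\end{equation}
If $f_{g,s}\ne0$, give the edge from $g$ to $gs$ in the Cayley tree the weight $g\,\nu(f_{g,s})=gs\,\nu(f_{g,s}\cdot s)$. The weights lie in finitely many right translates of a well-ordered set, and each weight occurs finitely often. So the edges of least weight form a nonempty finite forest. At a leaf $g$ of this forest, exactly one term of \eqref{eq:cycle} has the least value of $\nu$. This contradicts Lemma \ref{lem:val}.
\end{proof}

For a subset $S$ of a finitely generated subgroup, let $W$ be the span of $\partial S$, and put $\dim S:=\dim W$ and $\fl(S):=L_W$. We call the subgroups $\fl(S)$ \emph{flats}, and write $\dim(S/K):=\dim(S\cup K)-\dim K$. Flats $B_1,\dots,B_m\ge K$ are \emph{independent over} $K$ if $\dim(\bigcup_i B_i/K)=\sum_i\dim(B_i/K)$. We will use the following consequences of Proposition \ref{prop:JZ}.
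\begin{itemize}
\item The operator $\fl$ defines a pregeometry, in which every basis of $\FF$ is an independent set.
\item The flat $\fl(S)$ has the least rank among the subgroups containing $S$, and it contains all those of that rank. So $\dim$ and $\fl$ do not depend on $\Sigma$, and $\fl(A)$ is algebraic over $A$.
\item A set of $k$ elements of dimension $k$ freely generates a subgroup of rank $k$.
\end{itemize}

\subsection{Independent extensions}
The next lemma is proved by counting in a pushout of Stallings graphs \cite{St}. Related counts appear in \cite{Fr} and \cite{LW}.

\begin{lemma}\label{lem:key}
Let $K$ be a flat of rank $n$, and let $B_1,\dots,B_m\ge K$ be flats independent over $K$. Let each $Z_i\le B_i$ be either trivial or of the form $\langle z_i\rangle$, where the $z_i$ are distinct members of one basis of $\FF$. Then $\langle K,Z_i\rangle$ is a free factor of $B_i$ for all but at most $2n$ indices $i$.
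\end{lemma}

\begin{proof}
We may assume that the $z_i$ belong to $\Sigma$. Let $\Gamma$ and $\Gamma_i$ be the Stallings graphs of $K$ and $B_i$, with the natural maps $q_i\colon\Gamma\to\Gamma_i$. If $Z_i\ne1$, then $\Gamma_i$ has a loop $\ell_i$ labelled $z_i$ at its base vertex. For $s\in\Sigma$, let $Y_s$ be the bipartite graph whose vertices are the $s$-edges of $\Gamma$ and of all the $\Gamma_i$, where an edge $e$ of $\Gamma$ is joined to $q_1(e),\dots,q_m(e)$.

\begin{clm}
Each $Y_s$ is a forest.
\end{clm}

\begin{clmproof}
Let $N$ be the space of tuples $(f_1,\dots,f_m)$ of $\QQ$-valued functions on the vertices of $\Gamma$ such that $\sum_i f_i=0$ and $(q_i)_*f_i=0$ for all $i$. Define $N_s$ in the same way from the $s$-edges. Then $N_s$ is the cycle space of $Y_s$. Let $P$ be the pushout of the maps $q_i$. Counting its vertices and edges gives
\[
\rk\pi_1(P)=n+\sum_i(\rk B_i-n)-\Big(\dim N-\sum_s\dim N_s\Big).
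\]
Reading labels maps $\pi_1(P)$ onto a subgroup containing every $B_i$. By independence, it follows that $\dim N\le\sum_s\dim N_s$.

Identify each $s$-edge with its origin. Then $N_s$ and $N_s\cdot s$ are subspaces of $N$. Each $f_i$ has sum zero, so Lemma \ref{lem:val} for $L=K$ gives a valuation $\min_i\nu(f_i)$ on $N$. Let $n_\gamma$ and $n_{s,\gamma}$ be the dimensions of $\{\nu\ge\gamma\}/\{\nu>\gamma\}$ computed in $N$ and in $N_s$. Then
\[
\dim N=\sum_\gamma n_\gamma,\qquad \dim N_s=\sum_\gamma n_{s,\gamma},\qquad n_{s,\gamma}\le\min\{n_\gamma,n_{s^{-1}\gamma}\}.
\]
The pairs $\{\gamma,s^{-1}\gamma\}$ are the edges of a simplicial tree on $\FF$. Suppose that $n_{\gamma_0}>0$, and charge each edge to its endpoint farther from $\gamma_0$. This gives $\sum_s\dim N_s\le\dim N-n_{\gamma_0}$, a contradiction. So $N=0$, and hence every $N_s=0$.
\end{clmproof}

Choose a top vertex in each component of each $Y_s$, taking $\ell_i$ in the component which contains it. List the edges of $\Gamma$ in order of their distance from the top. An edge $e$ has at most one parent; if this parent lies in $\Gamma_i$, say that $e$ has \emph{color} $i$. If $e$ does not have color $j$, then $q_j(e)$ is a child of $e$. In that case $q_j(e)$ differs from $\ell_j$ and from the images of all earlier edges.

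We now go through the list and build a spanning forest $\Phi$ of $\Gamma$ with some marked vertices. At first, $\Phi$ has no edges and only the base vertex is marked. We add $e$ to $\Phi$ if the result is a forest with at most one marked vertex in each component. Otherwise, we call $e$ \emph{special}. If the component of $\Phi$ containing the endpoints of a special edge is unmarked, we mark one of its vertices. At the end, each component of $\Phi$ has exactly one marked vertex. The graph $\Gamma/\Phi$ has rank $n$, its edges are the special edges, and it has a loop at each vertex other than the base. So it has at most $n+1$ vertices and at most $2n$ edges.

Let $j$ not be the color of any special edge. We show that $\langle K,Z_j\rangle$ is a free factor of $B_j$. View $B_j=\pi_1(\Gamma_j)$ as a subgroup of the free group $F_j$ on the edges of $\Gamma_j$. For a special edge $e$, let $w_e$ be the path which runs in $\Phi$ from a marked vertex to $o(e)$, crosses $e$, and runs in $\Phi$ to a marked vertex. Apart from $e$, it uses only earlier edges. So the substitution $q_j(e)\mapsto q_j(w_e)$, for $e$ special, is triangular and defines an automorphism of $F_j$ fixing $\ell_j$. Thus the elements $q_j(w_e)$, together with $\ell_j$ when it exists, are part of a basis of $F_j$. The fundamental group of $\Gamma/\Phi$ is a free factor of the free group on the special edges, and $e\mapsto q_j(w_e)$ maps it onto $K$. Hence $\langle K,Z_j\rangle$ is a free factor of $F_j$, and so of $B_j$ by Fact \ref{fact:alg}(1).
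\end{proof}

\begin{proposition}\label{prop:bounded}
For all $n,R$ there is $N$ such that the following hold for every flat $A$ of rank at most $n$.
\begin{enumerate}
\item The algebraic extensions of $A$ of rank at most $R$ all lie in one flat of rank at most $N$.
\item Let $z_1,\dots,z_m$ be part of a basis of $\FF$. For all but at most $N$ indices $i$, we have $\langle A,z_i\rangle=A*\langle z_i\rangle$, and every algebraic extension of this group of rank at most $R$ has the form $C_0*\langle z_i\rangle$ with $C_0$ algebraic over $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider finitely many subgroups $Z_i$ as in Lemma \ref{lem:key}, and algebraic extensions $C_i$ of $\langle A,Z_i\rangle$ of rank at most $R$. We find a flat $K\ge A$ of rank at most $N:=n(1+2R)^R$ with $C_i\le\langle K,Z_i\rangle$ for all $i$.

Put $K_0:=A$. Given $K_t$, call $i$ \emph{settled at $t$} if $\langle K_t,Z_i\rangle$ is a free factor of $\fl(K_t\cup C_i)$. This holds in particular when $C_i\le K_t$. Among the indices not settled at $t$, choose a maximal set $I_t$ for which the flats $\fl(K_t\cup C_i)$ are independent over $K_t$. By Lemma \ref{lem:key}, $|I_t|\le2\rk K_t$. So $K_{t+1}:=\fl(K_t\cup\bigcup_{i\in I_t}C_i)$ has rank at most $(1+2R)\rk K_t$. By maximality, $\dim(C_i/K_{t+1})<\dim(C_i/K_t)$ for every $i$ not settled at $t$. Hence each $i$ is settled at some $t\le R$, and then $C_i\le\langle K_t,Z_i\rangle$ by Fact \ref{fact:alg}(1). Take $K:=K_R$.

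Item (1) is the case of trivial $Z_i$. For (2), note that $\langle A,z_i\rangle=A*\langle z_i\rangle$ whenever $z_i\notin A$. For each index at which the conclusion fails and $z_i\notin A$, choose an extension $C_i$ witnessing the failure, and take $K$ as above. If $z_i\notin K$, then $C_i\le K*\langle z_i\rangle$, and Fact \ref{fact:alg}(5) contradicts the choice of $C_i$. So $z_i\in K$ at every index where the conclusion fails. There are at most $\rk K$ such indices.
\end{proof}

\section{Free actions on trees}\label{sec:trees}

All trees in this section have a base point $o$. We first attach to a finitely generated group acting freely a bounded number of orbits, called its vertices. We then show how to enlarge a free action by a copy of a given configuration, and how to make two elements in ping-pong position conjugate.

\subsection{Vertices}
Let a finitely generated free group $A$ act freely on a tree $\CT$, and let $X$ be an $A$-invariant set containing $o$.

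\begin{definition}
A direction at $x$ is \emph{$X$-idle} if it is disjoint from $X\cup Ax$. Let $\val_X(x)$ be the number of directions at $x$ which are not $X$-idle. The set of \emph{vertices} of $A$ is
\[
V(A):=Ao\cup\{x:\val_{Ao}(x)\ge3\}.
\]
We call $X$ \emph{closed} if it is a finite union of $A$-orbits and $\val_X(x)\le2$ for all $x\notin X$. If $A\le B$ and $B$ acts on $\CT$, we say that $A$ is \emph{clean} in $B$ if any two vertices of $A$ in the same $B$-orbit are in the same $A$-orbit.
\end{definition}

The set $V(A)$ can only grow when $A$ or $\CT$ is enlarged. Item (2) below is the argument of Gaboriau and Levitt \cite{GL}, which needs no metric when the action is free.

\begin{lemma}\phantomsection\label{lem:vertices}
\begin{enumerate}
\item If $D$ is $X$-idle, then its $A$-translates are pairwise disjoint and $\val_X(y)=1$ for all $y\in D$. Hence adding to $X$ orbits on which $\val_X\ge2$ does not change the idle directions.
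\item If $\rk A=n$, then $V(A)$ has at most $2n+1$ orbits and $\val_{Ao}(o)\le2n$.
\item $V(A)$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Disjointness follows from \eqref{eq:disj}. So for $y\in D$, all points of $X\cup Ay$ other than $y$ lie outside $D$. They therefore lie in one direction at $y$.

(2) Let $x_0=o,x_1,\dots,x_k$ lie in distinct orbits, and choose $v_i$ directions at $x_i$ which are not $Ao$-idle. It suffices to prove that $\sum_{i=0}^k(v_i-2)\le2n-2$.

Fix a basis $S$ of $A$ and a ball $W\subseteq A$ of positive radius. Let $K$ be the convex hull of $W\{x_0,\dots,x_k\}$. Take $W$ so large that $K$ meets all the chosen directions. For $s\in S$, the set $K_s:=K\cap s^{-1}K$ is also the convex hull of a nonempty finite set. For any such hull $J$, let $v_J(x)$ count the directions at $x$ which meet $J$. Then $\sum_{x\in J}(v_J(x)-2)=-2$. Therefore
\begin{equation}\label{eq:index}
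\sum_{x\in K}(v_K(x)-2)-\sum_{s\in S}\sum_{x\in K_s}(v_{K_s}(x)-2)=2n-2.
\end{equation}

Form a graph on $K$ by joining $x$ to $sx$ for each $s\in S$ and $x\in K_s$. It is a forest, because $A$ is free on $S$ and acts freely. Let $e(O)$ be the contribution to \eqref{eq:index} of the vertices and edges of a component $O$. We claim that $e(O)\ge v_K(x)-2$ for every $x\in O$.

To see this, take a finite subtree $O_0\subseteq O$ containing $x$ and all the nonzero terms. Form a second graph, whose vertices are the directions at points of $O_0$ which meet $K$. For each edge of $O_0$ from $y$ to $sy$, join $D$ to $sD$ whenever the direction $D$ at $y$ meets $K_s$. This graph maps locally injectively to $O_0$. So it is a forest, and distinct directions at $x$ lie in distinct components. By Euler's formula, it has $e(O)+2$ components. This proves the claim.

The set $Wx_i$ lies in a single component $O_i$, and $e(O_i)\ge v_i-2$. No other component contains an endpoint of $K$, so all other components have $e(O)\ge0$. Now \eqref{eq:index} gives the inequality.

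(3) follows from (1) and (2).
\end{proof}

\subsection{Systems and their extensions}
A \emph{system} $(\CT,\Omega,G)$ consists of a full tree $\CT$, a countable group $\Omega\le\aut(\CT)$, and a nontrivial free subgroup $G\le\Omega$ acting freely. In an \emph{extension} $(\CT',\Omega',G')$ we have $\CT\subseteq\CT'$, the group $\Omega$ is embedded in $\Omega'$ compatibly with the actions, and $G$ is a free factor of $G'$. The union of an $\omega$-chain of systems is a system extending each of them.

A \emph{ray} is a set $\bigcup_i[x_0,x_i]$ where $x_i\in(x_0,x_{i+1})$ for all $i\ge1$. A ray may be bounded. A \emph{slot} is an equivalence class of rays, where two rays are equivalent if they have a common final segment. A point $y$ is \emph{beyond} the slot if the ray is contained in $[x_0,y]$.

Let $\Xi$ be a countable $\Omega$-invariant set of slots. Let $(L_\xi)_{\xi\in\Xi}$ be an $\Omega$-equivariant family of countable dense linear orders without endpoints. To \emph{fill} these slots, we prolong the rays of each $\xi$ by $L_\xi$, which is placed before all the points beyond $\xi$. If two slots face each other, their lines are placed end to end. We then glue a copy of a fixed pointed full tree to each new point. The result is a full tree on which $\Omega$ acts, and it has no new directions at old points. The group $G$ still acts freely, provided that every element of $\Omega$ fixing a point of some $L_\xi$ fixes a point of $\CT$. We use two kinds of lines, both of which meet this condition.
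\begin{enumerate}[(a)]
\item For a direction $D$ at $x$, the rays in $D$ which converge to $x$ form a slot. We fill it with $\QQ$, on which the stabilizer of the slot acts trivially.
\item Let $\xi$ be any slot, with a ray $\mathcal R$. The stabilizer of $\xi$ acts on the set of points above $\mathcal R$ in a nonprincipal ultrapower $\mathcal R^\omega/\mathcal U$. Choose a countable invariant suborder $L$ of this set which is dense in itself and has no endpoints. We fill $\xi$ with $L$ followed by its reverse, and the other slots in the orbit with the translates. By \L o\'s's theorem, an element fixing a point of $L$ fixes a point of $\mathcal R$. Moreover, an element of the stabilizer which moves a final segment of $\mathcal R$ forward moves one half of the new line forward and the other half backward.
\end{enumerate}

A system \emph{has collars} if the following holds for every finite $Z\subseteq\CT$. One can choose a point $y_D\in D$ for each direction $D$ with root $x\in\Omega Z$ so that $y_{\omega D}=\omega y_D$ for $\omega\in\Omega$, and so that the tubes $U(x,y_D)$ are pairwise disjoint and disjoint from $\Omega Z$. We call these tubes \emph{collars}.

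\begin{lemma}\label{lem:collars}
Every system has an extension with collars, with the same $\Omega$ and $G$.
\end{lemma}

\begin{proof}
Apply (a) to all directions, and let $y_D$ be the point $0$ of the line inserted for $D$. This gives collars at all the old points. They remain collars after further fillings, by Fact \ref{fact:full}. Repeat $\omega$ times.
\end{proof}

\subsection{Free amalgamation}

\begin{proposition}\label{prop:amalgam}
Let $(\CT,\Omega,G)$ have collars, let $B\le\Omega$ act freely, and let $A\le G\cap B$ be finitely generated. Let $X_0$ be closed for $A$. Consider the bipartite graph on the $B$-orbits and the $G$-orbits which has an edge from $Bx$ to $Gx$ for each orbit $Ax\subseteq X_0$. If this graph is a forest, then there is $\psi\in\aut(\CT)$, commuting with $A$ and fixing $X_0$ pointwise, such that $G*_A\psi B\psi^{-1}$ acts freely on $\CT$.
\end{proposition}

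\begin{proof}
Let $\mathcal C$ be the group of automorphisms which commute with $A$ and fix $o$. It maps closed sets to closed sets.

\begin{clm}\label{clm:reach}
If $X$ is closed and $x\notin X$, then we can reach a closed set containing $x$ by adding at most two orbits, one at a time, through closed sets.
\end{clm}

\begin{clmproof}
If $\val_X(x)=2$, then $X\cup Ax$ is closed by Lemma \ref{lem:vertices}(1). Suppose that $\val_X(x)=1$. By \eqref{eq:disj} and Lemma \ref{lem:vertices}(1), at most one point $z\notin X$ with $\val_X(z)=2$ has an idle direction containing $x$. If there is one, add $Az$ first. So we may assume that there is none.

We check that $X\cup Ax$ is closed. Let $y$ lie outside it. If $\val_X(y)=2$, then no $X$-idle direction at $y$ meets $Ax$. If $\val_X(y)=1$, then at most one does. Indeed, suppose that $D\ni ax$ and $D'\ni a'x$ are $X$-idle at $y$. The idle directions $a^{-1}D$ and $a'^{-1}D'$ meet, and their roots are in one orbit. By \eqref{eq:disj} they are equal. Hence $a=a'$ and $D=D'$.
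\end{clmproof}

\begin{clm}\label{clm:move}
If $X$ is closed and $x\notin X$, then the pointwise stabilizer of $X$ in $\mathcal C$ moves $x$ to infinitely many points which lie in distinct $G$-orbits and in distinct $B$-orbits.
\end{clm}

\begin{clmproof}
Choose directions $D_1\ne D_2$ at $x$ such that all the others are $X$-idle. Take collars for a finite set $Z$ with $X\cup\{x\}\subseteq\Omega Z$, and put $y_i:=y_{D_i}$. The tube $U:=U(y_1,y_2)$ consists of $x$, two collars, and idle directions at $x$. So it is disjoint from $X$.

Its $A$-translates are pairwise disjoint. Indeed, for $a\ne1$, the point $ax$ and the collars at $ax$ lie in one direction at $x$, which is not idle. The same holds with $x$ and $ax$ exchanged. Distinct collars are disjoint, and idle directions at $x$ and at $ax$ are disjoint by \eqref{eq:disj}.

For each $y\in(x,y_1)$, Fact \ref{fact:full} gives an automorphism supported on $U$ which sends $x$ to $y$. The product of its $A$-conjugates lies in $\mathcal C$ and fixes $X$. Finally, an element of $\Omega$ which maps one point of the collar $U(x,y_1)$ to another must fix $x$. So the points $y$ lie in distinct $G$-orbits and in distinct $B$-orbits.
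\end{clmproof}

We construct increasing closed sets $X_k$ and maps $\psi_k\in\mathcal C$, with $\psi_0$ the identity and $\psi_{k+1}=\psi_k$ on $X_k$. We require that the edges from $Bx$ to $G\psi_k(x)$, for $Ax\subseteq X_k$, form a forest. Each step adds one orbit, and is of one of two kinds.
\begin{itemize}
\item Suppose that $x\notin X_k$ and $X_k\cup Ax$ is closed. By Claim \ref{clm:move}, some $\chi\in\mathcal C$ fixing $\psi_k(X_k)$ moves $\psi_k(x)$ to a $G$-orbit not used so far. Put $X_{k+1}:=X_k\cup Ax$ and $\psi_{k+1}:=\chi\psi_k$.
\item Suppose that $y\notin\psi_k(X_k)$ and $\psi_k(X_k)\cup Ay$ is closed. Some $\chi\in\mathcal C$ fixing $X_k$ moves $\psi_k^{-1}(y)$ to a point $x$ in a $B$-orbit not used so far. Put $X_{k+1}:=X_k\cup Ax$ and $\psi_{k+1}:=\psi_k\chi^{-1}$.
\end{itemize}
In both cases the new edge has a new endpoint, so we still have a forest. By Claim \ref{clm:reach}, we can arrange that both $\bigcup_kX_k$ and $\bigcup_k\psi_k(X_k)$ are all of $\CT$. The limit $\psi$ is then in $\mathcal C$.

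The graph whose vertices are the orbits of $G$ and of $\psi B\psi^{-1}$, and whose edges are the $A$-orbits, is a forest. Both groups act freely. So a fixed point of a cyclically reduced word of length at least $2$ in the amalgam would give a closed walk without backtracking. Hence the amalgam acts freely.
\end{proof}

\begin{cor}\label{cor:tasks}
Let $(\CT,\Omega,G)$ be a system.
\begin{enumerate}
\item For each $x\in\CT$ there is an extension in which $x\in G'o$.
\item Suppose that the system has collars. Let $A*F\le G$ be finitely generated, with $A$ clean in $A*F$. Let $\theta\in\Omega$ fix $o$ and satisfy $\theta A\theta^{-1}\le G$. Then there are an extension $(\CT,\Omega',G')$ and $\theta'\in\Omega'$ fixing $o$ such that $\theta'a\theta'^{-1}=\theta a\theta^{-1}$ for all $a\in A$, and $G'=G*\theta'F\theta'^{-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Assume that $x\notin Go$. Take $1\ne z\in G$ and an automorphism $\alpha$ fixing $o$ with $\alpha(zo)=x$. Add $\alpha$ to $\Omega$ and apply Lemma \ref{lem:collars}. Then apply Proposition \ref{prop:amalgam} with $A=1$, $B=\langle\alpha z\alpha^{-1}\rangle$ and $X_0=\{o,x\}$.

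(2) Apply Proposition \ref{prop:amalgam} to $A':=\theta A\theta^{-1}$, $B:=\theta(A*F)\theta^{-1}$ and $X_0:=V(A')$. By cleanness, each $B$-orbit is an endpoint of at most one edge, so the graph is a forest. Put $\theta':=\psi\theta$.
\end{proof}

\subsection{Ping-pong position}
We say that $z\ne1$ is \emph{transverse} to $A$ if the directions at $o$ containing $zo$ and $z^{-1}o$ are distinct and $Ao$-idle.

\begin{proposition}\label{prop:pingpong}
Let $(\CT,\Omega,G)$ be a system, let $A\le G$ be finitely generated, and let $z,z'\in G$ be transverse to $A$.
\begin{enumerate}
\item The group $H:=\langle A,z\rangle$ is $A*\langle z\rangle$, and $V(H)\subseteq H\cdot V(A)$.
\item In some extension with the same $G$, there is $\theta\in\Omega'$ which fixes $o$, commutes with $A$, and satisfies $\theta z\theta^{-1}=z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D^\pm$ be the direction at $o$ containing $z^{\pm1}o$. The sets $aD^\pm$, for $a\in A$, are pairwise disjoint by \eqref{eq:disj}. Let $Q$ be the complement of their union, and put $U:=U(o,zo)$. Then
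\[
D^+=U\sqcup z(\CT\setminus D^-),\qquad D^-=z^{-1}U\sqcup z^{-1}(\CT\setminus D^+).
\]
Iterating these identities shows that $H=A*\langle z\rangle$. It also partitions $\CT$ into convex pieces of three kinds, arranged as in the Bass--Serre tree of $H$ viewed as an HNN extension of $A$:
\begin{itemize}
\item a piece $hQ$ for each coset $hA$;
\item a tube $hU$ for each $h\in H$, attached to $hQ$ at $ho$ and to $hzQ$ at $hzo$;
\item a possibly empty piece $\Lambda_\xi$ for each end $\xi$ of the Bass--Serre tree.
\end{itemize}
The attaching points along $\xi$ span a ray, and $\Lambda_\xi$ is the set of points beyond its slot. We order $\Lambda_\xi$ by putting $y\le y'$ if $y\in[o,y']$, which makes it a meet-tree. Edge stabilizers in the Bass--Serre tree are trivial. So the stabilizer of $\xi$ in $H$ is either trivial or generated by an element $w$ translating towards $\xi$.

\begin{clm}\label{clm:line}
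In the second case, the set $\ell:=\{y\in\Lambda_\xi: y\text{ is comparable with }wy\}$ is a $w$-invariant, downward closed chain. Every other point of $\Lambda_\xi$ lies in a direction at a point of $\ell$ which is disjoint from $\ell$.
\end{clm}

\begin{clmproof}
The element $w$ acts on $\Lambda_\xi$ as an order automorphism without fixed points. Invariance and downward closure are clear. Suppose that $y,y'\in\ell$ are incomparable, and put $u:=y\wedge y'\in\ell$. Replacing $w$ by $w^{-1}$ if necessary, assume that $wu>u$. Then $wy,wy'\ge wu$. So $y$ and $y'$ both lie in the open cone above $u$ containing $wu$, which is absurd.

For $x\in\Lambda_\xi$, the points $x\wedge wx$ and $x\wedge w^{-1}x$ are comparable and differ by $w$, so they lie in $\ell$. If $y\in\ell$ and $y\le x$, then $y$ is below one of them, according to whether $wy>y$ or $w^{-1}y>y$. So the larger of the two is the greatest point of $\ell$ below $x$.
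\end{clmproof}

To finish (1), we compute $\val_{Ho}$ on each piece. Let $x\in Q\setminus Ao$. A direction at $x$ which contains a point outside $Q$ also contains a point of $Ao$. So $\val_{Ho}(x)=\val_{Ao}(x)$. If $x\in U$, then all other points of $Ho\cup Hx$ lie outside $U$, so $\val_{Ho}(x)\le2$. If $x\in\Lambda_\xi$, then $\val_{Ho}(x)=1$ unless $x$ lies on a chain $\ell$ as in the claim, in which case $\val_{Ho}(x)=2$. This proves (1).

For (2), use primes for the objects attached to $z'$. Let $\iota\colon H\to H'$ be the isomorphism fixing $A$ with $\iota(z)=z'$. It induces a bijection $\xi\mapsto\xi'$ between the ends. We extend $\CT$ in $\omega$ rounds. In each round, we use (b) to fill the $\Omega$-orbits of the following countably many slots:
\begin{itemize}
\item the slots of $\xi$ and $\xi'$, whenever $\Lambda_\xi$ or $\Lambda'_{\xi'}$ is nonempty;
\item the slot of the ray through $x,gx,g^2x,\dots$, whenever $g\in G$ and $x\in(g^{-1}x,gx)$.
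\end{itemize}
From now on, we work in the union.

\begin{clm}\label{clm:ends}
For each $\xi$, there is an order isomorphism $\Lambda_\xi\to\Lambda'_{\xi'}$ which is $\iota$-equivariant for the stabilizer of $\xi$.
\end{clm}

\begin{clmproof}
The two pieces are either both empty or both nonempty without a least point. If the stabilizer is trivial, apply Fact \ref{fact:full}. Otherwise, the chain $\ell$ is partitioned into \emph{orbitals}, the convex hulls of the $\langle w\rangle$-orbits. Each orbital has a sign, according to whether $w$ moves it up or down. An orbital is determined up to equivariant isomorphism by its sign, since a fundamental domain is a countable dense half-open interval.

The slot of $\xi$ and the slot at the top of each orbital were filled in all sufficiently late rounds. Each filling inserted orbitals of both signs. So the orbitals form a countable dense order without endpoints in which both signs are dense. The same holds for $\ell'$, and Cantor's argument gives an equivariant isomorphism $\ell\to\ell'$. At each point of $\ell$ there are infinitely many directions disjoint from $\ell$, and $\langle w\rangle$ acts freely on $\ell$. By Claim \ref{clm:line} and Fact \ref{fact:full}, the isomorphism extends equivariantly to $\Lambda_\xi$.
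\end{clmproof}

Permute finitely many $Ao$-idle directions at $o$, and extend $A$-equivariantly. In this way we obtain an automorphism $\chi$ which commutes with $A$, fixes $o$, and maps $D^\pm$ onto $D'^\pm$. Define $\theta$ on $Q$ to be $\chi$. Define it on $U$ by any isomorphism onto $U'$ over $o\mapsto o$ and $zo\mapsto z'o$. Define it on one $\Lambda_\xi$ from each $H$-orbit by Claim \ref{clm:ends}. Finally, extend it by $\theta(hx):=\iota(h)\theta(x)$. This maps pieces isomorphically onto pieces and respects their attachments, so it is the required automorphism.
\end{proof}

\section{The group and its back-and-forth system}\label{sec:model}

\subsection{The construction}
Let $G_0$ be free on $(z_i)_{i<\omega}$. Subdivide each edge of its Cayley tree densely, and glue a copy of a pointed full tree to each new point. This gives a system with $\Omega_0=G_0$ and $o=1$. Starting from it, we build an $\omega$-chain of systems. At each step, we first apply Lemma \ref{lem:collars}. We then carry out one instance of Corollary \ref{cor:tasks} or Proposition \ref{prop:pingpong}(2), if its hypotheses hold. There are countably many instances, and we attend to each of them infinitely often.

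Let $(\CT,\Omega,\FF)$ be the union, and let $\Omega_o$ be the stabilizer of $o$. The group $\FF$ is free of countably infinite rank and acts simply transitively. We identify $g\in\FF$ with $go\in\CT$, and let $\Bet$ be the betweenness relation of $\CT$. This defines $M$. Note that if $\theta\in\Omega_o$ and both $g$ and $\theta g\theta^{-1}$ are in $\FF$, then $\theta$ maps the point $g$ to the point $\theta g\theta^{-1}$. The construction has the following properties.
\begin{enumerate}[(P1)]
\item The sequence $(z_i)_{i<\omega}$ is a Schottky sequence.
\item Let $A*F\le\FF$ be finitely generated, with $A$ clean in $A*F$. Let $\theta\in\Omega_o$ conjugate $A$ into a finitely generated subgroup $P_0\le\FF$. Then there is $\theta'\in\Omega_o$, inducing the same conjugation map on $A$, such that $P*\theta'F\theta'^{-1}$ is a free factor of $\FF$ for some $P\ge P_0$.
\item If $z,z'$ are transverse to a finitely generated $A\le\FF$, then some $\theta\in\Omega_o$ commutes with $A$ and conjugates $z$ to $z'$.
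\end{enumerate}
For (P2), observe that cleanness in $\CT$ implies cleanness at each stage containing $A*F$. We may therefore take for $P$ the free group at a sufficiently late stage at which this instance is treated.

\subsection{Towers}
For a flat $A$ and $R<\omega$, let $A^{[R]}$ be the flat generated by $V(A)$ and by all algebraic extensions of $A$ of rank at most $\rk A+R$. By Lemma \ref{lem:vertices}(2) and Proposition \ref{prop:bounded}(1), its rank is bounded in terms of $\rk A$ and $R$.

\begin{definition}
The \emph{$R$-tower} of a finite tuple $c$ is the chain $A_0\le\dots\le A_R$, where $A_0:=\fl(c)$ and $A_{j+1}:=A_j^{[R]}$. Let $\rho(n,R)$ be a bound on $\rk A_R$ for all $n$-tuples $c$. We write $c\approx_Rc'$ if some $\theta\in\Omega_o$ conjugates $c$ to $c'$ and each term of the $R$-tower of $c$ onto the corresponding term for $c'$.
\end{definition}

The relation $\approx_R$ is symmetric, and related tuples satisfy the same atomic formulas.

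\begin{lemma}\label{lem:transfer}
Let $(E_i)_{i\le r}$ be the $r$-tower of an $n$-tuple $e$, and put $\rho:=\rho(n,r)$. Let $\iota\colon H\to H'$ be an isomorphism between subgroups of $\FF$, with $E_r\le H$. Assume that:
\begin{enumerate}[(i)]
\item on $E_r$, the map $\iota$ is conjugation by some $\theta\in\Omega_o$;
\item $H'$ contains every algebraic extension of rank at most $\rho+r$ of a finitely generated subgroup of $\iota(E_r)$.
\end{enumerate}
Then $e\approx_r\iota(e)$.
\end{lemma}

\begin{proof}
First, let $Y\le E_r$ be finitely generated. Then $\fl(Y)\le E_r$ has rank at most $\rho$. The flat $\fl(\iota Y)$ is algebraic over $\iota Y$ and has rank at most $\rk\fl(Y)$. So it lies in $H'$ by (ii). Its preimage contains $Y$, so it has the same rank as $\fl(Y)$ and is contained in $\fl(Y)$. The group $\iota(\fl Y)$ thus has the least rank among the subgroups containing $\iota Y$. It follows that $\fl(\iota Y)=\iota(\fl Y)$.

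In particular, the tower of $\iota(e)$ begins with $\iota(E_0)$. Let $i<r$. By (i), $V(\iota E_i)=\theta V(E_i)=\iota V(E_i)$. By (ii), the algebraic extensions of $\iota E_i$ of rank at most $\rk E_i+r$ are exactly the images of those of $E_i$. The first paragraph now gives $(\iota E_i)^{[r]}=\iota(E_{i+1})$.
\end{proof}

\begin{proposition}\label{prop:backforth}
For all $n,r$ there is $R$ such that, whenever $c\approx_Rc'$ are $n$-tuples and $d\in\FF$, there is $d'\in\FF$ with $cd\approx_rc'd'$.
\end{proposition}

\begin{proof}
Put $\rho:=\rho(n+1,r)$ and $R:=\rho+r+1$. Let $(A_j)$ and $(A_j')$ be the $R$-towers of $c$ and $c'$, and let $\theta$ witness $c\approx_Rc'$. Let $E$ be the last term of the $r$-tower of $cd$. The numbers $\dim(E/A_j)$ are at most $\rho$ and do not increase with $j$. So $\dim(E/A_j)=\dim(E/A_{j+1})$ for some $j<R$. Put $B:=\fl(A_j\cup E)$. Then $B$ and $A_{j+1}$ are independent over $A_j$, and in particular $B\cap A_{j+1}=A_j$. This has three consequences.
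\begin{itemize}
\item $A_j$ is clean in $B$. Indeed, if $x,y\in V(A_j)$ and $yx^{-1}\in B$, then $yx^{-1}\in B\cap A_{j+1}=A_j$.
\item $B=A_j*F$ for some $F$. Indeed, a free factor of $B$ which is algebraic over $A_j$ has rank at most $\rk A_j+\rho$, so it lies in $B\cap A_{j+1}=A_j$.
\item $\langle A_{j+1},F\rangle=A_{j+1}*F$, since this group has dimension $\rk A_{j+1}+\rk F$.
\end{itemize}

Apply (P2) to $A_j*F$ and $\theta$, with $P_0=A'_{j+1}$. We obtain $\theta'$ and $P$; put $F':=\theta'F\theta'^{-1}$. Let $\iota\colon A_{j+1}*F\to A'_{j+1}*F'$ be conjugation by $\theta$ on $A_{j+1}$ and by $\theta'$ on $F$. On $B\ge E$ it is conjugation by $\theta'$, so condition (i) of Lemma \ref{lem:transfer} holds.

For (ii), let $C$ have rank at most $\rho+r$ and be algebraic over a subgroup of $\iota(B)=A_j'*F'$. Then $\langle C,A'_j*F'\rangle$ is algebraic over $A_j'*F'$, so it lies in the free factor $P*F'$. By Fact \ref{fact:alg}(5), it equals $C_0*F'$ with $C_0$ algebraic over $A_j'$. Here $\rk C_0\le\rk A_j'+\rho+r$, so $C_0\le A'_{j+1}$. Thus (ii) holds, and $d':=\iota(d)$ is as required.
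\end{proof}

Induction on quantifier rank gives the following.

\begin{cor}\label{cor:EF}
For all $k,n$ there is $R$ such that any $n$-tuples $c\approx_Rc'$ satisfy the same formulas of quantifier rank at most $k$ in $M$.
\end{cor}

\subsection{Schottky sequences}

\begin{proposition}\label{prop:generic}
For all $n,r$ there is $N$ such that, for every $n$-tuple $c$, there is a set $S_c\subseteq\FF$ with the following properties:
\begin{enumerate}
\item every Schottky sequence has at most $N$ terms outside $S_c$;
\item $cz\approx_rcz'$ for all $z,z'\in S_c$.
\end{enumerate}
Here $cz$ denotes the tuple $c$ followed by $z$.
\end{proposition}

\begin{proof}
Put $\rho:=\rho(n+1,r)$ and $R:=\rho+2r+2$, and let $(A_j)$ be the $R$-tower of $c$. Let $S_c$ consist of the elements $z$ such that:
\begin{itemize}
\item $z$ is transverse to $A_R$, and hence to each $A_j$;
\item for each $j<R$, every algebraic extension of $A_j*\langle z\rangle$ of rank at most $\rk A_j+1+R$ lies in $A_{j+1}*\langle z\rangle$.
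\end{itemize}
By Lemma \ref{lem:vertices}(2), at most $2\rho(n,R)$ terms of a Schottky sequence violate the first condition. By Proposition \ref{prop:bounded}(2) and the definition of $A_{j+1}$, the number of terms violating the second is bounded in terms of $n$ and $R$. This proves (1).

Let $z\in S_c$, and put $H_j:=A_j*\langle z\rangle$. Let $j<R$ and let $Y\le H_j$ be finitely generated. Then
\begin{equation}\label{eq:step}
\begin{gathered}
H_{j+1}\text{ contains }V(Y)\text{ and all algebraic extensions of }Y\\
\text{of rank at most }R.
\end{gathered}
\end{equation}
For the vertices, we have $V(Y)\subseteq V(H_j)\subseteq H_j\cdot V(A_j)$ by Proposition \ref{prop:pingpong}(1). For an algebraic extension $C$, apply the second condition to $\langle C,H_j\rangle$.

Let $(E_i)$ be the $r$-tower of $cz$. Each flat $\fl(Y)$ is algebraic over $Y$. So \eqref{eq:step} gives $E_0\le H_1$ and, inductively, $E_i\le H_{2i+1}$ for $i\le r$. Now let $z'\in S_c$, and put $H_j':=A_j*\langle z'\rangle$. By (P3), some $\theta\in\Omega_o$ induces the isomorphism $\iota\colon H_R\to H'_R$ which fixes $A_R$ and sends $z$ to $z'$. We have $\iota(E_r)\le H'_{2r+1}$. So \eqref{eq:step} for $z'$ gives condition (ii) of Lemma \ref{lem:transfer}, and (2) follows.
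\end{proof}

\section{Idempotent types which are not generically transitive}\label{sec:type}

\subsection{Definable groups}
We can now prove the main theorem. Let $\FC\succ M$, and recall the Schottky sequence $(z_i)_{i<\omega}$ from (P1).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a formula $\varphi(x;y)$. By Corollary \ref{cor:EF} and Proposition \ref{prop:generic}, there is $N$ with the following property. For each tuple $c$ from $M$ there is a truth value which $\varphi(-;c)$ takes on all but at most $N$ terms of every Schottky sequence. Let $d\varphi(y)$ be the formula over $M$ saying that $\varphi(z_i;y)$ holds for most $i\le2N$. Then every finite Schottky sequence $(a_1,\dots,a_k)$ satisfies the formula
\[
\sigma_{\varphi,k}(x_1,\dots,x_k):=\ \forall y\ \big|\{i\le k:\neg(\varphi(x_i;y)\leftrightarrow d\varphi(y))\}\big|\le N.
\]
This remains true in $\FC$. Hence $p:=\lim_i\tp(z_i/\FC)$ exists, and it is definable over $M$ by the formulas $d\varphi$. It is non-algebraic, since the $z_i$ are distinct.

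(1) The type $p^{(k)}$ is the iterated limit of the types $\tp(z_{i_1},\dots,z_{i_k}/\FC)$. When the indices are distinct, these tuples are Schottky sequences. So $\sigma_{\varphi,k}\in p^{(k)}$ for all $k$. Thus, for any $c$ from $\FC$, the formula $\varphi(x;c)$ disagrees with $p$ on at most $N$ terms of a Morley sequence in $p$ over $M$. So $p$ is generically stable over $M$.

(2) The sequence $(z_i^{-1})$ is a Schottky sequence, so $p^{-1}=p$. Suppose that $\varphi(x;c)\in p*p$, that is, $\varphi(x_1x_2;c)\in p^{(2)}$. By the description of $p^{(2)}$ above, there are $N+1$ pairwise disjoint pairs $(i,j)$, with $i\ne j$, such that $\varphi(z_iz_j;c)$ holds. The corresponding products $z_iz_j$ are part of a basis of $\FF$. Since $1\in(z_i^{-1},z_j)$, we have $z_i\in(1,z_iz_j)$ and $z_j^{-1}\in(1,(z_iz_j)^{-1})$. So $z_iz_j$ lies in the direction of $z_i$ at $1$, and its inverse lies in the direction of $z_j^{-1}$. The products therefore form a Schottky sequence of length $N+1$. By $\sigma_{\varphi,N+1}$, we get $\models d\varphi(c)$, that is, $\varphi(x;c)\in p$. Hence $p*p=p$.

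(3) Let $1\ne g\in\FC$. At most one $z_i$ lies in the direction of $g$ at $1$, so the formula $g\in[1,x]$ is not in $p$. On the other hand, $g\in[1,gz_i]$ unless $z_i$ lies in the direction of $g^{-1}$. So this formula is in $g\cdot p$, and the left stabilizer is trivial. Since $p^{-1}=p$, the right stabilizer is trivial too.
\end{proof}

The formula $y\in[1,x]$ defines a partial order with infinite chains, so the theory of $M$ has the strict order property. We do not know whether this can be avoided.

\begin{question}
Does Conjecture \ref{conj} hold in theories without the strict order property?
\end{question}

\subsection{Automorphism groups}
We use the notation of \cite{GHK}. Let $\bar m$ enumerate a small model $M$, and let $p,q$ be global $M$-invariant extensions of $\tp(\bar m/\emptyset)$. Then $p*q=\tau(p|_{\FC'})|_\FC$, where $\tau$ is an automorphism of a larger monster model $\FC'$ with $\tau(\bar m)\models q$ \cite[Section 4.2]{GHK}. For types, Conjecture (A) says that a generically stable idempotent $p$ extends the partial type over $M$ which defines $\stab(p)\le\aut(\FC)$. This case is proved for rosy theories in \cite[Section 6]{GHK}, so Hoffmann's counterexample in dense linear orders is not a type. The next example shows that the case of types also fails in an NIP theory, in contrast with the result of \cite{Ch} for definable groups.

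\begin{example}
Let $T$ be the theory of dense meet-trees with no least element and infinitely many open cones above each point. It eliminates quantifiers, and is $\aleph_0$-categorical and NIP \cite[Section 2.3.1]{Si}. Let $\bar m$ enumerate a countable model $M$, and put $a:=m_0$. Let $p(\bar y)$ say that $\bar y\equiv\bar m$ and that all the $y_i$ lie in a single open cone above $a$ which contains no point of $\FC$. This is consistent, because open cones are models of $T$. By quantifier elimination, $p$ is complete and $a$-invariant.

A Morley sequence in $p$ consists of copies of $M$ in distinct open cones above $a$. A finite tuple meets only finitely many of these cones, so $p$ is generically stable. If $\tau(\bar m)\models p$, then $\tau(p|_{\FC'})$ describes a copy of $M$ above $\tau(a)$. This copy lies in the open cone above $a$ containing $\tau(a)$, which contains no point of $\FC$. Hence $p*p=p$. However, $\stab(p)=\aut(\FC/a)$, whereas $p$ contains the formula $y_0>a$.
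\end{example}

\end{document}
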